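\documentclass[a4paper,12pt,reqno]{amsart}
\usepackage{amsmath,amssymb}

\theoremstyle{definition}
\newtheorem{defi}{Definition}[section]
\theoremstyle{plain}
\newtheorem{thm}[defi]{Theorem}
\newtheorem{lem}[defi]{Lemma}
\newtheorem{prop}[defi]{Proposition}
\numberwithin{equation}{section}

\newcommand{\1}{\mathbf{1}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\hg}{\hat{\mathfrak{g}}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\RR}{\mathcal{R}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\End}{End}

\begin{document}

\title[Unitarity of holomorphic VOAs]{A direct proof of unitarity for holomorphic vertex operator algebras of central charge $24$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 17B69; Secondary 17B67}

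\begin{abstract}
We give a direct proof that a strongly regular holomorphic vertex operator algebra of central charge $24$ is unitary whenever its weight one space is non-zero. The unitary form is obtained as an eigenvector of a positive map on a finite-dimensional space of Hermitian forms. Its invariance follows from the Knizhnik--Zamolodchikov equations and one Cauchy--Schwarz inequality. No classification, orbifold theory, tensor category or operator algebra is used.
\end{abstract}
\maketitle

\section{Introduction}

Up to isomorphism, there are $70$ strongly regular holomorphic vertex operator algebras (VOAs) $V$ of central charge $24$ with $V_1\neq0$, as predicted by Schellekens \cite{Sch}. Their unitarity was established by Lam \cite{La} and, independently, by Carpi, Gaudio, Giorgetti and Hillier \cite{CGGH}. In this article, we give a proof that takes place entirely inside $V$ and does not need to know which VOAs occur.

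Lam realizes each $V$ as a cyclic orbifold of a Niemeier lattice VOA. His argument rests on the classification, on the structure of the automorphism groups, and on a suitable choice of orbifold in each case. The proof in \cite{CGGH} regards $V$ as an extension of an affine VOA and shows that a rigid haploid algebra in a $C^*$-tensor category is equivalent to a Q-system. To apply this, one needs the modular tensor category of the affine VOA \cite{Hu}, the description of extensions and of unitary extensions as algebras in it \cite{HKL,Gui3}, and the complete unitarity of affine VOAs. The last result is due to Gui and Tener \cite{Gui1,Gui2,Te}, building on the work of Wassermann \cite{Wa} on von Neumann algebras. A recent preprint \cite{OA} obtains complete unitarity for all strongly rational unitary VOAs, again through conformal nets. For simple current extensions, Gui \cite{Gui4} proved the required positivity with conformal blocks and then applied \cite{CGGH}.

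We also start from the affine subVOA. By theorems of Dong and Mason, either $V$ is the Leech lattice VOA, or $\g=V_1$ is semisimple, $V$ is an integrable $\hg$-module, and the conformal vector is given by the Sugawara formula. In the second case, the $\hg$-invariant Hermitian forms on $V$ make up a finite-dimensional space, which contains positive-definite forms. The problem is to choose the right one. Let $e_a$ run over a basis of the space of vectors killed by the positive modes of $\hg$, and let $h_a$ be the weight of $e_a$. Up to normalization, we consider the map
\[
\delta(B)(\xi,\xi)=\lim_{r\uparrow1}\sum_a(1-r^2)^{2h_a}B\bigl(Y(e_a,r)\xi,\,Y(e_a,r)\xi\bigr).
\]
It preserves positivity, so it has a positive eigenvector $B$, say with eigenvalue $\lambda$. The failure of $B$ to be a unitary form is measured by a semi-definite form $B'$ which vanishes on the vacuum. Locality gives $\delta(B')\geq\lambda B'$, and since $V$ is simple, this forces $B'=0$. Beyond standard facts on VOAs and affine Lie algebras, the argument needs only linear ordinary differential equations and Brouwer's fixed point theorem.

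The article is arranged as follows. Section 2 contains a criterion for unitarity and the facts we need on integrable modules. In Section 3, we study the limits of products of two and of four primary fields. In Section 4, we construct the unitary form (Theorem \ref{Thm:affine}) and deduce the main result, Theorem \ref{Thm:main}.

\medskip
\paragraph{\bf Sources of the method.}
The statement of Theorem \ref{Thm:affine} is a known consequence of \cite[Theorem 4.7]{CGGH} and complete unitarity; only the proof is new. Its plan is modelled on the categorical one. The choice of an inner product by a Perron--Frobenius argument follows the idea of \cite{CGGH}. Proposition \ref{Prop:ineq} is an analogue of the lemma of Longo and Roberts that special algebras are Frobenius (\cite{LR}, \cite[Lemma 3.7]{BKLR}). The differential equations for primary fields are those of \cite{KZ,TK}, and their application to positivity goes back to \cite{Wa}. The idea of reading off a sign from the leading vacuum term appears in \cite{Gui4} and \cite{KMP}.

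\section{Unitary VOAs and integrable modules}

Throughout, $(V,Y,\1,\omega)$ is a simple, self-dual VOA of CFT type. It has a non-degenerate symmetric invariant bilinear form $\la\ ,\ \ra$ with $\la\1,\1\ra=1$ \cite{FHL,Li}. For $a\in V_h$, we write
\[
Y(a,z)=\sum_{n\in\Z}a_nz^{-n-1}=\sum_{n\in\Z}a(n)z^{-n-h},
\]
so that $a(n)$ lowers weights by $n$. Hermitian forms are linear in the first variable. An \emph{inner product} is a positive-definite Hermitian form, and $\dagger$ denotes the adjoint.

\begin{defi}[\cite{DL}]
The VOA $V$ is \emph{unitary} if it has an inner product $(\ ,\ )$ and an anti-linear automorphism $\phi$ of order $2$, fixing $\1$ and $\omega$, such that
\[
(Y(e^{zL(1)}(-z^{-2})^{L(0)}a,z^{-1})b,c)=(b,Y(\phi(a),z)c)\quad\text{for all }a,b,c\in V.
\]
\end{defi}

The following criterion is standard (cf.\ \cite[Section 5]{CKLW}).

\begin{lem}\label{Lem:crit}
Let $(\ ,\ )$ be an inner product on $V$ with $(\1,\1)=1$, and let $\Sigma$ be a generating set of homogeneous quasi-primary vectors. Suppose that for each $a\in\Sigma$ there is $a^*\in\Sigma$ of the same weight with $a(n)^\dagger=a^*(-n)$ for all $n$, and that $\omega=\omega^*\in\Sigma$. Then $V$ is unitary.
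\end{lem}

\begin{proof}
The weight spaces are mutually orthogonal, so $(b,c)=\la b,\phi(c)\ra$ defines an anti-linear bijection $\phi$ fixing $\1$. For $a\in\Sigma$ of weight $h$,
\[
\la b,\phi(a(n)c)\ra=(a^*(-n)b,c)=\la a^*(-n)b,\phi(c)\ra=(-1)^h\la b,a^*(n)\phi(c)\ra .
\]
Taking $c=\1$ and $n=-h$ gives $\phi(a)=(-1)^ha^*$. Hence $\phi(a_nc)=\phi(a)_n\phi(c)$ for all $n$ and $c$. The vectors $a$ with this property form a vertex subalgebra, so $\phi$ is an anti-linear automorphism, and it fixes $\omega$. Since $a^{**}=a$ on $\Sigma$, we have $\phi^2=1$. The required identity is now the invariance of $\la\ ,\ \ra$.
\end{proof}

\subsection{Integrable modules}
Until the end of Section 4.1, we assume the following.
\begin{itemize}
\item[(A)] There is a semisimple Lie subalgebra $\g=\bigoplus_j\g_j$ of $V_1$, with simple ideals $\g_j$, such that $V$ is an integrable $\hg_j$-module of positive integral level $k_j$ for each $j$, and $\omega$ is the Sugawara vector of $\g$.
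\end{itemize}
Fix a compact real form $\mathfrak k_j$ of $\g_j$. Choose an orthogonal basis of $\sqrt{-1}\,\mathfrak k_j$ whose vectors have squared length $(k_j+h_j^\vee)^{-1}$ for the normalized invariant form. Let $\{x^\alpha\}$ be the union of these bases. Then $\omega=\frac12\sum_\alpha x^\alpha(-1)^2\1$, and in particular
\begin{equation}\label{Eq:Sug}
L(0)=\sum_\alpha\Bigl(\frac12x^\alpha(0)^2+\sum_{m>0}x^\alpha(-m)x^\alpha(m)\Bigr).
\end{equation}
A sesquilinear form $B$ on $V$ is called \emph{$\hg$-invariant} if $B(x^\alpha(m)\xi,\xi')=B(\xi,x^\alpha(-m)\xi')$ for all $\alpha$ and $m$. For such a form, $L(n)$ is adjoint to $L(-n)$, and distinct weight spaces are orthogonal.

By \cite[Theorems 10.7 and 11.7]{Kac}, $V$ is a direct sum of irreducible integrable highest weight $\hg$-modules, and each of them has a $\hg$-invariant inner product. The sum is finite. Indeed, there are finitely many such modules at the given levels, their lowest weights are determined by \eqref{Eq:Sug}, and $\dim V_n<\infty$. Hence
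\[
T=\{v\in V\mid x(m)v=0\text{ for all }x\in\g,\ m>0\}
\]
is a finite-dimensional graded $\g$-module, and every $\hg$-submodule $N$ of $V$ is generated by $N\cap T$. The vectors of $T$ and of $\g$ are quasi-primary, and together they generate the VOA $V$.

Let $\E$ be the commutant of $\hg$ in $\End V$. It is finite-dimensional and preserves weights. Given a $\hg$-invariant inner product $(\ ,\ )$, the algebra $\E$ is closed under $\dagger$, and the $\hg$-invariant sesquilinear forms are exactly the forms $(K\,\cdot\,,\cdot)$ with $K\in\E$. Every eigenspace of $K$ meets $T$ non-trivially. Thus a self-adjoint $K\in\E$ is positive semi-definite as soon as $(Kv,v)\ge0$ for all homogeneous $v\in T$.

\section{Primary fields}

In this section, $(\ ,\ )$ is an arbitrary $\hg$-invariant inner product on $V$.

A \emph{charge space} is a finite-dimensional $\g$-module $E$ with an inner product for which the $x^\alpha$ are self-adjoint. The conjugate space $\bar E$ is a charge space with $x^\alpha\bar u=-\overline{x^\alpha u}$. Let $D=\frac12\sum_\alpha(x^\alpha)^2$ be the Casimir operator, and let $\{e_a\}$ be an orthonormal basis of $E$ with $De_a=h_ae_a$. The vector $\sum_a\bar e_a\otimes e_a$ is $\g$-invariant.

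\begin{defi}
A \emph{primary field of charge $E$} is a family of series $\varphi(u,z)=\sum_{n\in\Z}\varphi_n(u)z^{-n}$, linear in $u\in E$, such that $\varphi_n(u)\in\End V$ lowers weights by $n$ and
\begin{equation}\label{Eq:prim}
[x(m),\varphi(u,z)]=z^m\varphi(xu,z)\qquad(x\in\g,\ m\in\Z).
\end{equation}
Two primary fields $\varphi,\psi$ are \emph{mutually local} if, for some $N$, we have $(z-w)^N[\varphi(u,z),\psi(u',w)]=0$ for all $u,u'$.
\end{defi}

If $\varphi$ is primary, then so is $K\varphi$ for $K\in\E$. So is the \emph{adjoint field} $\varphi^*$, which has charge $\bar E$ and is defined by
\[
\varphi^*_n(\bar u)=\varphi_{-n}(u)^\dagger,\qquad\text{that is,}\qquad\varphi(u,z)^\dagger=\varphi^*(\bar u,1/\bar z).
\]
Adjoints of mutually local fields are mutually local. Since $z\partial_z\varphi(u,z)=[L(0),\varphi(u,z)]$, equations \eqref{Eq:Sug} and \eqref{Eq:prim} give
\begin{equation}\label{Eq:der}
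\begin{split}
z\partial_z\varphi(u,z)=\varphi(Du,z)&+\sum_\alpha\sum_{m>0}z^mx^\alpha(-m)\varphi(x^\alpha u,z)\\
&+\sum_\alpha\sum_{m\ge0}z^{-m}\varphi(x^\alpha u,z)x^\alpha(m).
\end{split}
\end{equation}

\subsection{The Knizhnik--Zamolodchikov equations}
Let $\varphi^1,\dots,\varphi^k$ be primary fields of charges $E_1,\dots,E_k$. Fix $v'\in T\cap V_{d'}$ and put $E_0=T\cap V_d$. The \emph{correlation function}
\[
F:\ u_1\otimes\dots\otimes u_k\otimes v\longmapsto(\varphi^1(u_1,z_1)\cdots\varphi^k(u_k,z_k)v,\,v')
\]
is a formal series with coefficients in the dual of $E_1\otimes\dots\otimes E_k\otimes E_0$. We regard functionals as row vectors, so operators act on them from the right. Let $D_i$ and $x^\alpha_{(i)}$ act on the factor $E_i$, and put $\Omega_{ij}=\sum_\alpha x^\alpha_{(i)}x^\alpha_{(j)}$.

\begin{lem}[cf.\ \cite{KZ,TK}]\label{Lem:KZ}
The series $F$ converges absolutely for $|z_1|>\dots>|z_k|>0$ and satisfies
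\begin{equation}\label{Eq:KZ}
\frac{\partial F}{\partial z_i}=F\Bigl(\frac{D_i+\Omega_{i0}}{z_i}+\sum_{j\neq0,i}\frac{\Omega_{ij}}{z_i-z_j}\Bigr),\qquad1\le i\le k.
\end{equation}
\end{lem}

\begin{proof}
Insert \eqref{Eq:der} in the $i$-th place. Using \eqref{Eq:prim}, move $x^\alpha(-m)$ to the left and $x^\alpha(m)$ to the right. The positive modes kill $v$ and $v'$, and summing the geometric series gives \eqref{Eq:KZ} formally.

Now $F=z_1^{d'}z_k^{-d}P$, where $P$ is a power series in the variables $t_i=z_{i+1}/z_i$. By \eqref{Eq:KZ}, $\sum_it_i\partial_{t_i}P=PA$ for a power series $A$ that converges on the unit polydisc. For $0<\rho<1$, let $\|\cdot\|_\rho$ be the sum of the norms of the terms of a series at $t_i=\rho$. The homogeneous parts $P_n$ of $P$ satisfy $n\|P_n\|_\rho\le\|A\|_\rho\max_{j\le n}\|P_j\|_\rho$. So $\|P_n\|_\rho\le\max_{j<n}\|P_j\|_\rho$ once $n>\|A\|_\rho$. Hence $\|P_n\|_\rho$ is bounded, and $P$ converges absolutely for $|t_i|<\rho$.
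\end{proof}

The system \eqref{Eq:KZ} does not depend on the order of the fields. It is integrable, because $[\Omega_{ij},\Omega_{il}+\Omega_{jl}]=0$ for distinct $i,j,l$ and the $D_i$ commute with all the operators involved.

Let $F$ be a solution. Put $z_j=(1-s)z_i$, keep the other variables fixed, and set $G=Fs^{D_i+D_j}$. Then
\begin{equation}\label{Eq:ODE}
\frac{dG}{ds}=G\Bigl(\frac{\Delta}{s}+A(s)\Bigr),
\end{equation}
where
\[
\Delta=\frac12\sum_\alpha\bigl(x^\alpha_{(i)}+x^\alpha_{(j)}\bigr)^2,\qquad
A=-z_i\Bigl(\frac{D_j+\Omega_{j0}}{z_j}+\sum_{l\neq0,i,j}\frac{\Omega_{jl}}{z_j-z_l}\Bigr).
\]
The operator $\Delta$ is positive semi-definite. On $E_i\otimes E_j$, its kernel consists of the $\g$-invariants and its image is $\g(E_i\otimes E_j)$. The operator $A$ is bounded as long as $z_i$ is bounded and $z_j$ stays away from $0$ and from the other $z_l$.

\begin{lem}\label{Lem:ODE}
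Let $G$ solve \eqref{Eq:ODE} on $(0,s_0]$, where $\Delta\ge0$ and $A$ is continuous with $\|A\|\le M$. Then $G(0)=\lim_{s\downarrow0}G(s)$ exists and vanishes on the image of $\Delta$. Moreover,
\[
\|G(s)\|\le e^{Ms_0}\|G(s_0)\|,\qquad\|G(s)-G(0)\|\le\varepsilon(s)\|G(s_0)\|,
\]
where $\varepsilon$ depends only on $\Delta,M,s_0$, and $\varepsilon(s)\to0$ as $s\downarrow0$.
\end{lem}

\begin{proof}
Variation of constants gives
\[
G(s)=G(s_0)(s/s_0)^\Delta-\int_s^{s_0}G(\sigma)A(\sigma)(s/\sigma)^\Delta\,d\sigma .
\]
Since $\|(s/\sigma)^\Delta\|\le1$, the first bound is Gronwall's inequality. Let $P$ be the orthogonal projection onto $\ker\Delta$ and put $G(0)=\bigl(G(s_0)-\int_0^{s_0}GA\,d\sigma\bigr)P$. The second bound then holds with
\[
\varepsilon(s)=\|(s/s_0)^\Delta-P\|+Me^{Ms_0}\Bigl(s+\int_s^{s_0}\|(s/\sigma)^\Delta-P\|\,d\sigma\Bigr),
\]
which tends to $0$ by dominated convergence.
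\end{proof}

\subsection{Products of two fields}

\begin{prop}\label{Prop:two}
Let $\varphi$ and $\psi$ be primary fields of charges $\bar E$ and $E$.
\begin{enumerate}
\item There is an element $\varphi\bullet\psi\in\E$ such that, for all $\xi,\xi'\in V$ and $z\neq0$,
\[
((\varphi\bullet\psi)\xi,\xi')=\lim_{s\downarrow0}\sum_as^{2h_a}\bigl(\varphi(\bar e_a,z)\psi(e_a,(1-s)z)\xi,\xi'\bigr).
\]
\item The operator $\psi^*\bullet\psi$ is positive semi-definite, and every $\psi_n(u)$ vanishes on its kernel.
\end{enumerate}
\end{prop}

\begin{proof}
(1) Put $f_s(u\otimes u';\xi,\xi')=(\varphi(s^Du,1)\psi(s^Du',1-s)\xi,\xi')$. For $x=x^\alpha$, equation \eqref{Eq:prim} gives the termwise identity
\begin{equation}\label{Eq:ward}
\begin{split}
f_s(u\otimes u';\xi,x(-m)\xi')&-f_s(u\otimes u';x(m)\xi,\xi')\\
&=f_s(xu\otimes u'+(1-s)^mu\otimes xu';\xi,\xi').
\end{split}
\end{equation}
We claim that $f_s(\,\cdot\,;\xi,\xi')$ converges for $0<s<1$, and that as $s\downarrow0$ it has a limit $f_0$ which vanishes on $\g(\bar E\otimes E)$. For $\xi,\xi'\in T$, this follows from Lemmas \ref{Lem:KZ} and \ref{Lem:ODE}. The space $V$ is spanned by $T$ and the vectors $x^\alpha(-m)\eta$ with $m>0$. So the general case follows from \eqref{Eq:ward} by induction on $\wt\xi+\wt\xi'$, the right-hand side tending to $0$ at each step.

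Letting $s\downarrow0$ in \eqref{Eq:ward}, we see that $f_0(\sum_a\bar e_a\otimes e_a;\cdot,\cdot)$ is a $\hg$-invariant form. It defines $\varphi\bullet\psi$. Passing from $1$ to $z$ multiplies a matrix element by $z^{\wt\xi'-\wt\xi}$. This does not affect the limit, which is $0$ unless $\wt\xi=\wt\xi'$.

(2) If $\varphi=\psi^*$ and $\xi,\xi'$ have the same weight, then
\begin{equation}\label{Eq:gram}
f_s(\bar e_a\otimes e_b;\xi,\xi')=s^{h_a+h_b}\sum_n(1-s)^n(\psi_{-n}(e_b)\xi,\psi_{-n}(e_a)\xi').
\end{equation}
Hence $\psi^*\bullet\psi\ge0$. Let $N$ be its kernel, and let $\{v_i\}$ be an orthonormal basis of the $\g$-module $N\cap T\cap V_d$. By \eqref{Eq:gram}, the numbers $f_s(\bar e_a\otimes e_b;v_j,v_i)$ form a Gram matrix. They are therefore bounded in absolute value by its trace
\[
p(s)=\sum_{a,i}f_s(\bar e_a\otimes e_a;v_i,v_i).
\]
Compute $p'$ from \eqref{Eq:ODE}. The singular term drops out, because $\Delta$ kills $\sum_a\bar e_a\otimes e_a$. The other term is a combination of entries of the Gram matrix with bounded coefficients. Thus $|p'|\le Cp$ on $(0,\frac12]$ for some constant $C$. As $p(s)\to0$ for $s\downarrow0$, Gronwall's inequality gives $p=0$ on this interval. By \eqref{Eq:gram}, all $\psi_n(u)$ vanish on $N\cap T$. Their common kernel is a $\hg$-submodule by \eqref{Eq:prim}, so it contains $N$.
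\end{proof}

\subsection{Products of four fields}
Let $\varphi',\varphi,\psi',\psi$ be primary fields of charges $\bar E,E,\bar E',E'$. We attach to them the variables $z',z,w',w$, respectively. Let $\{e'_b\}$ be an orthonormal basis of $E'$ with $De'_b=h'_be'_b$. Set
\[
\RR=\{(z',z,w',w)\in\R^4\mid z'<z<0<w<w'\},\qquad s=1-\frac z{z'},\qquad t=1-\frac w{w'} .
\]
A \emph{word} is an ordering $W$ of the four fields in which $\varphi'$ precedes $\varphi$ and $\psi'$ precedes $\psi$.

Fix a homogeneous $v\in T$. Let $F_W$ be the correlation function of $W$ with $v'=v$, regarded as a functional on $\bar E\otimes E\otimes\bar E'\otimes E'\otimes E_0$, where $E_0=T\cap V_{\wt v}$. It converges on the set $\RR_W\subset\RR$ where the absolute values of the variables decrease along $W$. The set $\RR$ is convex and contains no singularity of the integrable system \eqref{Eq:KZ}. So $F_W$ extends uniquely to a real-analytic solution on $\RR$. Put
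\[
g_W=\sum_{a,b}s^{2h_a}t^{2h'_b}F_W(\bar e_a\otimes e_a\otimes\bar e'_b\otimes e'_b\otimes v).
\]

\begin{prop}\label{Prop:four}
\begin{enumerate}
\item The function $g_W$ on $\RR$ has a limit $[W]$ at the point $(-1,-1,1,1)$.
\item Suppose that one of $\varphi',\varphi$ and one of $\psi',\psi$ are adjacent in $W$ and mutually local. Then exchanging them does not change $[W]$.
\item With $C=\varphi'\bullet\varphi$ and $K=\psi'\bullet\psi$, we have
\begin{align*}
[\varphi'\varphi\psi'\psi]&=(CKv,v),\\
[\psi'\varphi'\varphi\psi]&=((\psi'\bullet C\psi)v,v),\\
[\varphi'\psi'\psi\varphi]&=((\varphi'\bullet K\varphi)v,v).
\end{align*}
\end{enumerate}
\end{prop}

\begin{proof}
(1) Use the coordinates $s,t,z',w'$, with $0<s,t\le\frac12$ and $-z',w'\in[\frac12,2]$. The function $G=F_Ws^{D_1+D_2}t^{D_3+D_4}$ satisfies an equation of the form \eqref{Eq:ODE} in $s$ and another in $t$, with a uniform bound on $A$. Applying Lemma \ref{Lem:ODE} first in $t$ at $s=\frac12$, and then in $s$, shows that $G$ is bounded. By the same lemma, $G$ converges as $s\downarrow0$ uniformly in the other variables, and likewise as $t\downarrow0$. Hence $G$ satisfies the Cauchy criterion as $(s,t)\to(0,0)$, uniformly in $z'$ and $w'$. The limit is continuous in $z'$ and $w'$, and (1) follows.

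(2) Let $W'$ be the new word, and let $y$ be the difference of the two exchanged variables. By locality, $y^NF_W$ and $y^NF_{W'}$ are the same Laurent series. This series converges absolutely on $\RR_W\cup\RR_{W'}$. By H\"older's inequality, it also does so on the convex hull $U$ of this set in the coordinates $\log|z'|,\log|z|,\log w',\log w$. The set $U$ is a connected open subset of $\RR$. The sum of the series is analytic on $U$, so there it equals both $y^NF_W$ and $y^NF_{W'}$. Since $y\neq0$ on $\RR$, we get $F_W=F_{W'}$.

(3) Let $W$ be one of the first two words. Fix $z'<0$. Let $w'$ and $w$ run over two circles about $0$ in the complex plane, with $|z'|>|w'|>|w|$ for the first word and $|w'|>|z'|>|w|$ for the second. For small $s$, the function
\[
\sum_as^{2h_a}F_W(\bar e_a\otimes e_a\otimes u'\otimes u\otimes v)
\]
is given on this torus by its Laurent series. By Lemma \ref{Lem:ODE}, it converges uniformly on the torus as $s\downarrow0$. Each of its Laurent coefficients in $w',w$ is a matrix element of $\sum_as^{2h_a}\varphi'(\bar e_a,z')\varphi(e_a,z)$ between two fixed vectors of $V$. By Proposition \ref{Prop:two}, this tends to the corresponding matrix element of $C$. The limit function is therefore
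\[
(C\psi'(u',w')\psi(u,w)v,v)\qquad\text{or}\qquad(\psi'(u',w')C\psi(u,w)v,v),
\]
respectively, and it depends only on $w/w'$. Now take $w',w>0$, put $u'=\bar e'_b$ and $u=e'_b$, multiply by $t^{2h'_b}$ and sum over $b$. Let $(z',w',w)\to(-1,1,1)$, keeping the inequalities above. By (1), this iterated limit is $[W]$, and Proposition \ref{Prop:two} evaluates it as stated. The third formula is proved in the same way, with the roles of the two pairs exchanged.
\end{proof}

\section{Unitary form}

\subsection{Extensions of affine VOAs}

\begin{thm}\label{Thm:affine}
A simple, self-dual VOA of CFT type that satisfies {\rm(A)} is unitary.
\end{thm}

We make $T$ a charge space by restricting some $\hg$-invariant inner product of $V$. This structure on $T$ and the basis $\{e_a\}$ stay fixed, even when the inner product on $V$ is changed. By \eqref{Eq:Sug}, $D=L(0)$ on $T$. The commutator formula shows that
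\[
S(u,z)=Y(z^{L(0)}u,z),\qquad S_n(u)=u(n)\qquad(u\in T)
\]
is a primary field of charge $T$. It is local with itself.

For a $\hg$-invariant Hermitian form $B$ and vectors $\xi,\xi'$ of the same weight, define
\[
\delta(B)(\xi,\xi')=\lim_{s\downarrow0}\sum_as^{2h_a}\sum_n(1-s)^nB(e_a(-n)\xi,e_a(-n)\xi').
\]
Distinct weight spaces are declared orthogonal for $\delta(B)$. If $(\ ,\ )$ is \emph{any} $\hg$-invariant inner product and $B=(K\,\cdot\,,\cdot)$, then Proposition \ref{Prop:two} shows that the limit exists and that
\begin{equation}\label{Eq:delta}
\delta(B)=((S^*\bullet KS)\,\cdot\,,\cdot).
\end{equation}
Thus $\delta$ is a linear map on the finite-dimensional real space of $\hg$-invariant Hermitian forms, and it preserves the positive semi-definite ones.

\begin{lem}\label{Lem:irr}
If $B\ge0$ and $\delta(B)\le\lambda B$ for some $\lambda\in\R$, then $B$ is zero or positive-definite.
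\end{lem}

\begin{proof}
Write $B=(K\,\cdot\,,\cdot)$, and put $N=\ker K$ and $\psi=K^{1/2}S$. By \eqref{Eq:delta}, $0\le\psi^*\bullet\psi\le\lambda K$, so $\psi^*\bullet\psi$ vanishes on $N$. Proposition \ref{Prop:two}(2) gives $u(n)N\subset N$ for all $u\in T$ and $n\in\Z$. The space $N$ is also a $\hg$-submodule. Since $T$ and $\g$ generate $V$, it is an ideal. Hence $N=0$ or $N=V$.
\end{proof}

\begin{lem}\label{Lem:PF}
There are a $\hg$-invariant inner product $B$ with $B(\1,\1)=1$ and a real number $\lambda$ such that $\delta(B)=\lambda B$.
\end{lem}

\begin{proof}
Put $\tr B=\sum_aB(e_a,e_a)$. The $\hg$-invariant forms with $B\ge0$ and $\tr B=1$ make up a non-empty compact convex set. The map $B\mapsto(B+\delta(B))/\tr(B+\delta(B))$ sends this set continuously into itself, so it has a fixed point by Brouwer's theorem. The fixed point is an eigenvector of $\delta$, and it is positive-definite by Lemma \ref{Lem:irr}. It remains to rescale it.
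\end{proof}

From now on, $(\ ,\ )$ is the inner product of Lemma \ref{Lem:PF}, and all adjoints refer to it. By \eqref{Eq:delta},
\begin{equation}\label{Eq:special}
S^*\bullet S=\lambda\,\mathrm{id}_V .
\end{equation}
We will show that $S^*$ consists of vertex operators of $V$. We first identify the only candidate.

\begin{lem}\label{Lem:theta}
There is a weight-preserving $\g$-map $\theta:\bar T\to T$ such that the primary field $X(u,z)=S^*(u,z)-S(\theta u,z)$ of charge $\bar T$ satisfies $X(u,z)\1=0$ for all $u$.
\end{lem}

\begin{proof}
Let $\psi$ be any primary field of charge $\bar T$, and let $u$ range over the subspace of $\bar T$ of weight $h$. Applying \eqref{Eq:der} to $\1$ gives
\[
(n-h)\psi_{-n}(u)\1=\sum_\alpha\sum_{m>0}x^\alpha(-m)\psi_{m-n}(x^\alpha u)\1 .
\]
We have $\psi_{-n}(u)\1=0$ for $n<0$, and hence, by induction, for $n<h$. If this also holds for $n=h$, then it holds for all $n$.

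Put $\theta u=S^*_{-h}(u)\1\in V_h$. By \eqref{Eq:prim}, $x(m)\theta u=S^*_{m-h}(xu)\1$ for $m\ge0$. This is $0$ for $m>0$ and $\theta(xu)$ for $m=0$. So $\theta$ is a $\g$-map into $T$, and $X$ is primary. Finally, $X_{-h}(u)\1=\theta u-\theta u=0$, and the first paragraph applies to $\psi=X$.
\end{proof}

Put $K=X^*\bullet X$. Then $K\ge0$ and $K\1=0$.

\begin{prop}\label{Prop:ineq}
We have $S^*\bullet KS\ge\lambda K$.
\end{prop}

\begin{proof}
Fix a homogeneous $v\in T$. We use Proposition \ref{Prop:four} with $(\varphi',\varphi,\psi',\psi)=(S^*,S,X^*,X)$. For $0<\rho<r<\rho'<1$, consider the series of vectors
\[
\xi=X(e'_b,\rho')S(e_a,-r)v,\qquad\eta=S(e_a,-r)X(e'_b,\rho)v .
\]
The series $(\xi,\xi)$, $(\eta,\eta)$ and $(\eta,\xi)$ are components of the correlation functions of the following words, at the following points $(z',z,w',w)$:
\[
\begin{array}{lll}
(\xi,\xi):&S^*X^*XS,\qquad&(-1/r,\,-r,\,1/\rho',\,\rho'),\\
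(\eta,\eta):&X^*S^*SX,&(-1/r,\,-r,\,1/\rho,\,\rho),\\
(\eta,\xi):&S^*X^*SX,&(-1/r,\,-r,\,1/\rho',\,\rho).
\end{array}
\]
Each point lies in the corresponding set $\RR_W$, so the three series converge absolutely. The inequality $(\xi,\xi)+(\eta,\eta)\ge2\operatorname{Re}(\eta,\xi)$ holds for finite partial sums of $\xi$ and $\eta$, and hence for the series.

Let $\rho,\rho'\to r$. All three points tend to $(-1/r,-r,1/r,r)\in\RR$, where $s=t=1-r^2$. Multiply the inequality by $(1-r^2)^{2h_a+2h'_b}$, sum over $a$ and $b$, and let $r\uparrow1$. We obtain
\begin{equation}\label{Eq:CS}
[S^*X^*XS]+[X^*S^*SX]\ge2\operatorname{Re}\,[S^*X^*SX].
\end{equation}
By Proposition \ref{Prop:four}(3) and \eqref{Eq:special}, the left-hand side is $((S^*\bullet KS)v,v)+\lambda(Kv,v)$.

For the right-hand side, write $X=X_1+X_2$ with $X_1=S^*$ and $X_2=-S\circ\theta$. The field $X_1^*=S$ is local with $S$. The field $X_2$ is also local with $S$, so $X_2^*$ is local with $S^*$. By Proposition \ref{Prop:four}(2), (3) and \eqref{Eq:special},
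\begin{align*}
[S^*X^*SX]&=[S^*X_1^*SX]+[S^*X_2^*SX]=[S^*SX_1^*X]+[X_2^*S^*SX]\\
&=\lambda((X_1^*\bullet X)v,v)+\lambda((X_2^*\bullet X)v,v)=\lambda(Kv,v).
\end{align*}
So \eqref{Eq:CS} says that $((S^*\bullet KS)v,v)\ge\lambda(Kv,v)$. This holds for every homogeneous $v\in T$, which is enough by Section 2.1.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Thm:affine}]
Let $c$ be the largest eigenvalue of $K$. The form $B=((c-K)\,\cdot\,,\cdot)$ is positive semi-definite and degenerate. By \eqref{Eq:delta}, \eqref{Eq:special} and Proposition \ref{Prop:ineq}, it satisfies $\delta(B)\le\lambda B$. Lemma \ref{Lem:irr} gives $B=0$, so $K$ is the scalar $c$. Since $K\1=0$, we get $K=0$. Hence $X=0$ by Proposition \ref{Prop:two}(2). In other words,
\[
u(n)^\dagger=(\theta\bar u)(-n)\qquad\text{for all homogeneous }u\in T\text{ and all }n\in\Z .
\]
We also have $x^\alpha(n)^\dagger=x^\alpha(-n)$ and $L(n)^\dagger=L(-n)$. Lemma \ref{Lem:crit} now applies, with $\Sigma$ consisting of $\omega$, the $x^\alpha$ and the homogeneous vectors of $T$.
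\end{proof}

\subsection{Holomorphic VOAs of central charge $24$}
Recall that a VOA is \emph{strongly regular} if it is rational, $C_2$-cofinite, self-dual and of CFT type. It is \emph{holomorphic} if, in addition, it is simple and has no other irreducible module. We use three published results.
\begin{enumerate}
\item[(i)] \cite[Theorem 3 and Proposition 4.1]{DM1} Let $V$ be a strongly regular holomorphic VOA of central charge $24$ with $V_1\neq0$. Then either $V$ is isomorphic to the Leech lattice VOA, or $V_1$ is semisimple and $\omega$ is its Sugawara vector.
\item[(ii)] \cite[Theorem 3.1]{DM2} Let $V$ be a simple, $C_2$-cofinite, self-dual VOA of CFT type, and let $\mathfrak s\subset V_1$ be a simple Lie subalgebra. Then $V$ is an integrable $\hat{\mathfrak s}$-module of positive integral level.
\item[(iii)] \cite[Theorem 4.12]{DL} The VOA of a positive-definite even lattice is unitary.
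\end{enumerate}

\begin{thm}\label{Thm:main}
Let $V$ be a strongly regular holomorphic vertex operator algebra of central charge $24$ with $V_1\neq0$. Then $V$ is unitary.
\end{thm}

\begin{proof}
If $V$ is the Leech lattice VOA, apply (iii). Otherwise, (i) and (ii) show that $V$ satisfies (A) with $\g=V_1$, and Theorem \ref{Thm:affine} applies.
\end{proof}

\end{document}
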